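\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[in]{fullpage}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{para}{4pt}{4pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ov}{\overline}
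\newcommand{\isomto}{\xrightarrow{\sim}}

\begin{document}

\title{$R$-equivalence on anisotropic groups over fields of dimension $\le 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every reductive group $G$ over a field $k$ of dimension $\le 2$, we show that $G(k)/R$ is the direct product of $G^{\scn}(k)/R$ and the first cohomology group of a flasque torus. In particular, simply connected and adjoint groups have the same $R$-equivalence classes. We apply this to Gille's conjecture that $G^{\scn}(k)/R \cong 1$, whose isotropic case is the Kneser--Tits problem. For trialitarian $D_4$ and for $E_7$, with no assumption on isotropy or on Tits algebras, we prove that $G^{\scn}(k)/R$ is killed by $3$. We do not exclude this $3$-torsion in general, but when $k$ has $3$-dimension $\le 1$ we obtain the conjecture for all groups without anisotropic $E_8$ factors. The proofs rest on showing that $K_1$-zero-cycles on an arbitrary flag variety over $k$ are determined by their norms. The same method shows that, in characteristic $0$ and dimension $3$, $R$-equivalence is trivial on $\Spin(q)$ unless the even Clifford algebra of $q$ is a product of division algebras.
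\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $k$-points of a reductive group $G$ that can be reached from the identity along a rational curve form a normal subgroup $RG(k) \lhd G(k)$, with quotient $G(k)/R$. When $G$ is simply connected with isotropic factors, this quotient is the Whitehead group of the Kneser--Tits problem \cite[th\'eor\`eme 7.2]{Gil09}. Gille has conjectured that over fields of dimension $\le 2$ it vanishes for \emph{all} semisimple, simply connected groups, see \cite[question 8.5]{Gil09} and \cite[conjecture 9.5.2]{Gil19}. The isotropic case was completed by \v{C}esnavi\v{c}ius \cite{Ces26}. This article concerns the anisotropic case.

Our first result holds in all types, including those for which the Serre Conjecture II is open. It says that $G(k)/R$ splits into an abelian part that comes from the fundamental group and a part that depends only on the adjoint group.

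\begin{thm}[Theorem \ref{thm:final} \ref{f-a}]\label{thm:A}
Let $k$ be a field of dimension $\le 2$, let $G$ be a reductive $k$-group, and let $S$ be the kernel of a flasque resolution of $G$. The natural maps give isomorphisms
\[
G^{\scn}(k)/R \isomto G^{\ad}(k)/R \quad\text{and}\quad G(k)/R \isomto G^{\ad}(k)/R \times H^1(k,S).
\]
\end{thm}

Thus, to show that an element of $G^{\scn}(k)$ is $R$-trivial, it is enough to find a rational curve in the adjoint group. This leads to the following progress on Gille's conjecture.

\begin{thm}[Theorem \ref{thm:final} \ref{f-b}--\ref{f-d}]\label{thm:B}
Let $k$ be a field of dimension $\le 2$ and let $G$ be a simply connected, absolutely almost simple $k$-group.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{B-a} If $G$ is classical, then $G(k)/R \cong 1$.
\item\label{B-b} If $G$ is a trialitarian $D_4$ or an $E_7$, then $g^3 \in RG(k)$ for every $g \in G(k)$.
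\item\label{B-c} If $\dim_3(k) \le 1$ and $G$ is not an anisotropic $E_8$, then $G(k)/R \cong 1$.
\end{enumerate}
\end{thm}

This falls short of the full conjecture. We do not rule out $3$-torsion in \ref{B-b} when $\dim_3(k) = 2$. We prove no vanishing for groups of type $E_6$ whose Tits algebra has index $\ge 9$, nor for anisotropic groups of type $E_8$, which according to the Serre Conjecture II should not exist. Moreover, for imperfect $k$ we bound the dimension in the sense of Kato, not only the separable dimension.

The method also gives a result in dimension $3$. It applies, for instance, to every $q \in I^3(k)$.

\begin{thm}[Corollary \ref{cor:spin3}]\label{thm:C}
Let $k$ be a field of characteristic $0$ with $\cd_2(k) \le 3$ and let $q$ be a nondegenerate quadratic form over $k$ of dimension $\ge 3$. If the even Clifford algebra $C_0(q)$ is not a product of division algebras, then $\Spin(q)(k)/R \cong 1$.
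\end{thm}

\begin{pp}[Earlier results and what was missing]\label{pp:prior}
The closest earlier work is the following.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The sequence $G^{\scn}(k)/R \to G(k)/R \to H^1(k,S) \to 1$ is exact by work of Gille \cite{Gil97}, \cite[th\'eor\`eme 6]{Gil01}, \cite[Section 4]{Gil26} and Colliot-Th\'el\`ene \cite[section 8]{CT08}. What Theorem \ref{thm:A} adds is that the first map is injective and has a canonical retraction.
\item Over two-dimensional fields of geometric type, Gille's conjecture and the resulting formula for $G(k)/R$ are due to Colliot-Th\'el\`ene--Gille--Parimala \cite{CTGP04} and Borovoi--Kunyavski\u{\i} \cite{BK04}. There period equals index, and this makes the groups of Theorem \ref{thm:B} \ref{B-b} isotropic. Our hypotheses, even in Theorem \ref{thm:B} \ref{B-c}, do not bound the index of an algebra of period $2$.
\item For classical groups much is known: see \cite{CM98} and the references there for type $A_n$, \cite{CM01} for a description of $\Spin(q)(k)/R$ by cycles, and \cite{KP08} for adjoint groups. For us, Theorem \ref{thm:B} \ref{B-a} is a by-product of Theorem \ref{thm:A} that is needed in the proof for $E_7$.
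\item Izquierdo and Lucchini Arteche \cite{ILA22}, \cite{ILA25} proved that, under sharp dimension bounds, Milnor $K$-theory is generated by norms from the closed points of homogeneous spaces. Our Theorem \ref{thm:cycles} complements their surjectivity by an injectivity statement, and uses it.
\end{enumerate}
The gist of the problem is that the norm principle of Gille \cite{Gil97} and Merkurjev \cite{Mer95} produces many rational curves in a reductive group $H$ that has a nontrivial toral quotient, whereas we need curves that stay in the derived group of $H$.
\end{pp}

\begin{pp}[From rational curves to $K_1$-zero-cycles]
A rational curve in $H$ gives a rational function with values in the torus $H/H^{\der}$. The divisor of this function can be converted into a $K_1$-zero-cycle on the variety $Y$ of Borel subgroups. If this cycle is a boundary, then the curve can be replaced by one in $H^{\der}$ with the same endpoints. The idea goes back to Chernousov and Merkurjev \cite{CM98}, \cite{CM01}, who developed it for unitary and spinor groups. In \S\ref{sec:derived} we give a version for all types, which reduces Theorem \ref{thm:A} to the bijectivity of the norm $A_0(Y,K_1) \to k^\times$.
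\end{pp}

\begin{pp}[Lowering the cohomological dimension]
We prove this bijectivity in \S\ref{sec:cycles} without using the geometry of $Y$. We show that if it fails over $k$, then it also fails over the residue field of some closed point of any given Severi--Brauer variety of prime degree. Iterating, we build a tower of finite extensions over each of which it fails and whose union has dimension $\le 1$. By Steinberg's theorem, $Y$ has a point at some finite level of the tower, which is a contradiction.
\end{pp}

\begin{pp}[Triality and $E_7$]
For a maximal torus $T$ of a trialitarian group, the isogeny $T \to T^{\ad}$ factors through a rational torus after a cubic extension. Hence cubes are $R$-trivial in the adjoint group, and Theorem \ref{thm:A} brings this back to the simply connected one. For $E_7$, we show that a general $k$-point is a product of a point of a subgroup of type $D_4$ and a point of a subgroup of type $A_1 \times D_6$. This step is modeled on the argument of Bouthier and Scavia in \cite[Appendix B]{Ces26}, who factor general points of a group of type $D_6$ in a similar way.
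\end{pp}

\begin{pp}[Notation and conventions]\label{pp:conv}
Reductive groups are connected. For a reductive $G$, we write $G^{\scn}$ for the simply connected cover of $G^{\der}$ and $G^{\ad}$ for the adjoint quotient. \emph{Classical} means of type $A_n$, $B_n$, $C_n$, or nontrialitarian $D_n$. A \emph{flag variety} is the variety of parabolic subgroups of a fixed Galois stable type. A reductive group $H$ is \emph{quasi-trivial} if $H^{\der}$ is simply connected and $H/H^{\der} \cong \Res_{E/k}(\Gm)$ for an \'etale $k$-algebra $E$. A \emph{flasque resolution} of $G$ is a central extension $1 \to S \to H \to G \to 1$ with $H$ quasi-trivial and $S$ a flasque torus. It always exists \cite{CT08}.

The dimension and the $p$-dimension $\dim_p(k)$ of a field are those of Kato, recalled in \cite[Section 2.1]{ILA25}. In characteristic $0$ they are $\cd(k)$ and $\cd_p(k)$. Every field of dimension $\le n$ is the filtered union of its countable subfields of dimension $\le n$ \cite[Proposition 3.1]{ILA25}.

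Reductive groups are unirational, so over an infinite field every $R$-equivalence class in $G(k)$ is Zariski dense. In particular, every class contains a point of a maximal $k$-torus. \emph{In \S\S\ref{sec:cycles}--\ref{sec:E7} all fields have characteristic $0$.} We remove this restriction in \S\ref{sec:final}.
\end{pp}

\section{$K_1$-zero-cycles on flag varieties are determined by their norms}\label{sec:cycles}

The goal of this section is Theorem \ref{thm:cycles}, which is the main way in which the dimension of the base field enters our arguments.

\begin{pp}[The group $A_0(Y,K_1)$]\label{pp:A0}
For a proper variety $Y$ over a field $K$, let $Y_{(i)}$ be its set of points of dimension $i$. Following Rost \cite{Ros96}, we set
\[
A_0(Y,K_1) := \mathrm{Coker}\Big( \bigoplus_{y \in Y_{(1)}} K_2(K(y)) \xrightarrow{\ \partial\ } \bigoplus_{y \in Y_{(0)}} K(y)^\times \Big),
\]
where $\partial$ is given by tame symbols. Proper pushforward is defined on both terms by norms and commutes with $\partial$. In particular, there is a norm map $N_Y \colon A_0(Y,K_1) \to K^\times$, whose kernel we denote by $\ov A(Y)$. These groups commute with filtered unions of base fields. For a finite extension $K'/K$, restriction followed by pushforward is multiplication by $[K':K]$.
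\end{pp}

\begin{lemma}\label{lem:point}
For a flag variety $Y$ over $K$, the group $\ov A(Y)$ is killed by the degree of every closed point of $Y$. In particular, it vanishes if $Y(K) \neq \emptyset$.
\end{lemma}

\begin{proof}
By \S\ref{pp:A0}, we may assume that there is a $y_0 \in Y(K)$. For a closed point $y$ with residue field $K'$, some $K'$-parabolic is opposite to both $y$ and $y_0$. So these two $K'$-points lie in a common open cell, which is an affine space, and hence in the image of $\mathbb P^1(K')$ under a morphism $\mathbb P^1_{K'} \to Y$. Since $A_0(\mathbb P^1_{K'},K_1) \cong K'^\times$, a $c \in K'^\times$ placed at $y$ has the same class as $N_{K'/K}(c)$ placed at $y_0$.
\end{proof}

\begin{lemma}\label{lem:fib}
Let $X$ and $Y$ be proper $K$-varieties and let $p$ be a prime. Suppose that
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{fib-i} $\ov A(Y_{K(x)}) \otimes \Z_{(p)} = 0$ for every $x \in X_{(0)}$; and
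\item\label{fib-ii} $K_2(K(x))$ is generated by norms from the closed points of $Y_{K(x)}$ for every $x \in X_{(1)}$.
\end{enumerate}
Then $\mathrm{pr}_* \colon A_0(Y \times X,K_1) \otimes \Z_{(p)} \to A_0(X,K_1) \otimes \Z_{(p)}$ is injective.
\end{lemma}

\begin{proof}
We use $\Z_{(p)}$-coefficients. Let $z$ be a cycle with $\mathrm{pr}_*(z) = \partial \eta$. For $x \in X_{(1)}$, the closed points of $Y_{K(x)}$ lie in $(Y \times X)_{(1)}$, so \ref{fib-ii} gives an $\eta'$ with $\mathrm{pr}_*(\eta') = \eta$. After subtracting $\partial \eta'$ from $z$, we have $\mathrm{pr}_*(z) = 0$ as a cycle. This means that for each closed point $x \in X$ the part of $z$ supported on $Y_{K(x)}$ has trivial norm. By \ref{fib-i}, that part is a boundary in $Y_{K(x)}$, so also in $Y \times X$.
\end{proof}

The next lemma is only needed for Theorem \ref{thm:C}. Its condition on $C_0(q)$ says that this algebra has a nonzero nilpotent element, so it is preserved by field extensions.

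\begin{lemma}\label{lem:quadric}
Let $q$ be a nondegenerate quadratic form of dimension $\ge 3$ over a field $K$ with $\cd_2(K) \le 2$. If $C_0(q)$ is not a product of division algebras, then $q$ is isotropic.
\end{lemma}

\begin{proof}
We have $I^3(K) = 0$. Thus, the Clifford invariant is injective on $I^2(K)$, and every form of positive dimension in $I^2(K)$ represents all of $K^\times$. Moreover, by a theorem of Merkurjev (see \cite{Kah90} or \cite{BC15}), every central division $K$-algebra of period $2$ is a tensor product of quaternion algebras.

Suppose first that $q \in I^2(K)$ has dimension $2m$. By assumption, its Clifford invariant has index $\le 2^{m-2}$, so it is a sum of $r \le m-2$ quaternion classes. It is therefore also the Clifford invariant of a form in $I^2(K)$ of dimension $2r+2 < 2m$. That form is Witt equivalent to $q$, so $q$ is isotropic.

In the other cases, suppose that $q$ is anisotropic. If $q$ has even dimension and nonsquare discriminant $d$, then the first case applies over $K(\sqrt d)$, so $q \simeq c\langle 1,-d\rangle \perp q_0$ for some $c$. If $q$ has odd dimension, then the first case applies to the form $q \perp \langle -d \rangle$ that lies in $I^2(K)$, so $q \simeq \langle d \rangle \perp q_0$. Either way, $q_0$ lies in $I^2(K)$ and has positive dimension, so it represents all of $K^\times$, which contradicts the anisotropy of $q$.
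\end{proof}

\begin{thm}\label{thm:cycles}
The norm $N_Y \colon A_0(Y,K_1) \to k^\times$ is bijective in each of the following cases:
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{cyc-i} $\cd(k) \le 2$ and $Y$ is a flag variety over $k$;
\item\label{cyc-ii} $\cd(k) \le 3$ and $Y$ is the quadric of a nondegenerate form $q$ of dimension $\ge 3$ over $k$ such that $C_0(q)$ is not a product of division algebras.
\end{enumerate}
\end{thm}

\begin{proof}
Set $n := 1$ in case \ref{cyc-i} and $n := 2$ in case \ref{cyc-ii}, so that $\cd(k) \le n+1$. By \S\ref{pp:conv} and \S\ref{pp:A0}, we may assume that $k$ is countable. By Steinberg's theorem in case \ref{cyc-i} and by Lemma \ref{lem:quadric} in case \ref{cyc-ii},
\begin{equation}\label{eqn:points}
Y(K) \neq \emptyset \quad \text{for every field extension } K/k \text{ with } \cd(K) \le n.
\end{equation}
The transfer principle for norm groups \cite[Section 4]{ILA25} turns \eqref{eqn:points} into the following statement, which in case \ref{cyc-i} is also the main theorem of \cite{ILA22}: for $j \ge 0$ and every field extension $K/k$,
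\begin{equation}\label{eqn:ILA}
\text{if } \cd(K) \le n+j, \text{ then } K_j^M(K) \text{ is generated by norms from the closed points of } Y_K.
\end{equation}
The case $j = 1$ is the surjectivity of $N_Y$.

For the injectivity, fix a prime $p$. In case \ref{cyc-ii}, Lemma \ref{lem:point} lets us take $p = 2$. Call a finite extension $K/k$ \emph{bad} if $\ov A(Y_K) \otimes \Z_{(p)} \neq 0$, and suppose for a contradiction that $k$ is bad. By \S\ref{pp:A0}, an extension of degree prime to $p$ of a bad field is bad. In particular, we may assume that $\mu_p \subset k$.

We claim that for every bad $K$, every symbol $\alpha \in K^M_{n+1}(K)/p$ vanishes over some bad finite extension of $K$. Let $X$ be the Severi--Brauer variety of the symbol algebra of $\alpha$ in case \ref{cyc-i}, and the norm quadric of $\alpha$ in case \ref{cyc-ii}. The residue fields of the points of $X$ split $\alpha$. Moreover, for every finite $K'/K$,
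\begin{equation}\label{eqn:test}
N_{X_{K'}} \colon A_0(X_{K'},K_1) \to K'^\times \quad \text{is bijective.}
\end{equation}
Indeed, in case \ref{cyc-i}, by \cite{MS92}, this map is the reduced norm on $K_1$ of an algebra of degree $p$. It is injective by Wang's theorem and surjective by the Merkurjev--Suslin theorem, since $\cd(K') \le 2$. In case \ref{cyc-ii}, injectivity is a theorem of Rost, see \cite[Section 4]{Voe03}. Surjectivity holds because $I^4(K') = 0$: every element of $K'^\times$ is a value of the Pfister form of $\alpha$, hence a norm from an extension of degree $\le 2$ that splits this form.

Suppose that no closed point of $X$ has a bad residue field. Function fields of curves over $K$ have cohomological dimension $\le n+2$, so, by \eqref{eqn:ILA} with $j = 2$, Lemma \ref{lem:fib} applies to $X$ and $Y_K$. With \eqref{eqn:test}, it shows that $N_{Y_K \times X} \otimes \Z_{(p)}$ is injective. This map factors as
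\[
A_0(Y_K \times X,K_1) \otimes \Z_{(p)} \longrightarrow A_0(Y_K,K_1) \otimes \Z_{(p)} \longrightarrow K^\times \otimes \Z_{(p)},
\]
and the first arrow is surjective by \eqref{eqn:test} applied to the residue fields of the closed points of $Y_K$. So the second arrow is injective, contrary to $K$ being bad. This proves the claim.

We now build a tower $k = k_0 \subset k_1 \subset \cdots$ of bad fields in $\ov k$. There are countably many elements $x \in \ov k$ and countably many pairs $(K,\alpha)$, where $K \subset \ov k$ is finite over $k$ and $\alpha \in K_{n+1}^M(K)/p$ is a symbol. List all of them in one sequence in which each occurs infinitely often. If the $i$-th term is an $x$ whose degree over $k_i$ is prime to $p$, set $k_{i+1} := k_i(x)$. If it is a pair $(K,\alpha)$ with $K \subset k_i$, let $k_{i+1}$ be a bad extension of $k_i$ over which $\alpha$ vanishes. Otherwise, set $k_{i+1} := k_i$.

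The union $k_\infty$ has no nontrivial finite extension of degree prime to $p$, so its absolute Galois group is pro-$p$. Also, $K^M_{n+1}(k_\infty)/p = 0$, so $H^{n+1}(k_\infty,\Z/p\Z) = 0$ by the norm residue theorem. Hence $\cd(k_\infty) \le n$. By \eqref{eqn:points}, $Y$ has a point over some $k_i$, and by Lemma \ref{lem:point} that $k_i$ is not bad. This is the desired contradiction.
\end{proof}

\begin{cor}\label{cor:spin3}
If $\cd_2(k) \le 3$ and $q$ is as in Theorem \ref{thm:cycles} \ref{cyc-ii}, then $\Spin(q)(k)/R \cong 1$.
\end{cor}

\begin{proof}
By the main theorem of \cite{CM01}, we have $\Spin(q)(k)/R \cong \ov A(Y)$ for the quadric $Y$ of $q$. This group is killed by $2$, so it injects into the corresponding group over the fixed field of a Sylow $2$-subgroup of $\mathrm{Gal}(\ov k/k)$. Theorem \ref{thm:cycles} applies over that field.
\end{proof}

\section{Moving rational curves into the derived group}\label{sec:derived}

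Throughout this section, $H$ is a quasi-trivial reductive $k$-group, $G := H^{\der}$, and
\[
\nu \colon H \to D := H/G \cong \Res_{E/k}(\Gm)
\]
is the quotient map. We find generators and relations for $RH(k)/RG(k)$ over any $k$. We then use Theorem \ref{thm:cycles} to identify this group with $D(k)$ when $\cd(k) \le 2$.

\begin{pp}[Lifting functions]\label{pp:lift}
For a field extension $K/k$, a cocharacter $m \colon \mathbb G_{m,K} \to D_K$ is \emph{liftable} if $m = \nu \circ \lambda$ for some cocharacter $\lambda$ of $H_K$. We will use three facts.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{L-a} \emph{If $K'/K$ is finite and $m$ is liftable over $K'$, then $N_{K'/K}(m(x)) \in \nu(H(K))$ for all $x \in K'^\times$.} This follows from the norm principle $N_{K'/K}(\nu(RH(K'))) \subset \nu(RH(K))$ of \cite[Theorem 3.9]{Mer95}, because $\lambda(x) \in RH(K')$.
\item\label{L-b} \emph{If $B$ is a regular semilocal domain containing $k$, then an $f \in D(B)$ that lifts to $H(\mathrm{Frac}(B))$ lifts to $H(B)$.} Indeed, $\nu^{-1}(f)$ is a generically trivial $G$-torsor over $B$, so it is trivial by \cite[Theorem 1]{FP15}.
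\item\label{L-c} \emph{If $H_K$ is quasi-split, then every cocharacter of $D_K$ is liftable.} Indeed, for a maximal torus $T$ of a Borel subgroup of $H_K$, the Galois group permutes the simple coroots, which form a basis of the kernel of $X_*(T) \twoheadrightarrow X_*(D)$. So this kernel has vanishing $H^1$.
\end{enumerate}
\end{pp}

\begin{pp}[The symbols $\langle K,m,c\rangle$]\label{pp:symbols}
Let $\mathscr O$ be the semilocal ring of $\mathbb P^1_k$ at $0$ and $\infty$, let $s$ be the coordinate, and set
\[
\mathscr P := \{\gamma \in H(\mathscr O) : \gamma(\infty) = 1\}.
\]
Evaluation at $0$ is a homomorphism that maps $\mathscr P$ onto $RH(k)$ and $\mathscr P \cap G(\mathscr O)$ onto $RG(k)$. It therefore induces a surjective homomorphism
\[
\kappa \colon \nu(\mathscr P) \twoheadrightarrow \mathscr A := RH(k)/RG(k) \quad\text{with}\quad \nu(\kappa(f)) = f(0).
\]
In particular, $\mathscr A$ is abelian. For a finite extension $K/k$, a liftable cocharacter $m$ of $D_K$, and a $c \in K^\times$, consider
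\[
f_{K,m,c} := N_{K/k}\Big(m\Big(\frac{s-c}{s-1}\Big)\Big) \in D(\mathscr O).
\]
By \S\ref{pp:lift} \ref{L-a} applied to $K(s)/k(s)$ and by \S\ref{pp:lift} \ref{L-b}, it lifts to some $\gamma \in H(\mathscr O)$. Since $f_{K,m,c}(\infty) = 1$, it also lifts to $\gamma \cdot \gamma(\infty)^{-1} \in \mathscr P$. We may thus define
\[
\langle K,m,c\rangle := \kappa(f_{K,m,c}) \in \mathscr A, \quad\text{and then}\quad \nu(\langle K,m,c\rangle) = N_{K/k}(m(c)).
\]
By construction, $\langle K,m,1\rangle = 1$, and $\langle K',m,c\rangle = \langle K,m,c\rangle^{[K':K]}$ for every finite $K'/K$.
\end{pp}

\begin{lemma}\label{lem:gen}
The symbols $\langle K,m,c\rangle$ generate $\mathscr A$.
\end{lemma}

\begin{proof}
Let $f = \nu(\gamma)$ with $\gamma \in \mathscr P$. For a closed point $x \in \Gm$ with residue field $K_x$ and coordinate $c_x \in K_x^\times$, the order of $f$ at $s = c_x$ is a cocharacter $m_x$ of $D_{K_x}$. The divisor of $f$ has degree $0$, so $f$ and $\prod_x f_{K_x,m_x,c_x}$ have the same divisor. They also have the same value at $\infty$, so they are equal.

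It remains to see that each $m_x$ is liftable. Write $K := K_x$ and $t := s - c_x$. Let $P \subset H_K$ be a minimal parabolic, $M$ a Levi subgroup of $P$, and $S$ the maximal split central torus of $M$. The properness of $H_K/P$ gives $H(K(\!(t)\!)) = H(K[\![t]\!])\,P(K(\!(t)\!))$. The group $M/S$ is anisotropic, so, by the Bruhat--Tits--Rousseau theorem, all its $K(\!(t)\!)$-points are $K[\![t]\!]$-points. Hence $M(K(\!(t)\!)) = M(K[\![t]\!])\,S(K(\!(t)\!))$. Since $\nu$ kills the unipotent radical of $P$, we get $\nu(\gamma) \in D(K[\![t]\!]) \cdot \nu(\lambda(t))$ for a cocharacter $\lambda$ of $S$. That is, $m_x = \nu \circ \lambda$.
\end{proof}

We express the relations through Suslin homology. For a $k$-variety $W$, the group $H_0^S(W)$ is the group of zero-cycles on $W$ modulo the differences $[C_0] - [C_1]$ of the fibers at $0$ and $1$ of the integral closed subschemes $C \subset \mathbb A^1_k \times W$ that are finite and surjective over $\mathbb A^1_k$.

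\begin{lemma}\label{lem:rel}
Let $Z$ be a smooth $k$-variety and let $m \colon \mathbb G_{m,Z} \to D_Z$ be a homomorphism that is liftable at every field-valued point of $Z$. Sending a closed point $w \in Z \times \Gm$ with second coordinate $c_w$ to $\langle k(w),m,c_w\rangle$ defines a homomorphism
\[
\rho_{Z,m} \colon H_0^S(Z \times \Gm)/H_0^S(Z \times \{1\}) \to \mathscr A.
\]
\end{lemma}

\begin{proof}
The points of $Z \times \{1\}$ map to $1$, so we only need to treat a curve $C \subset \mathbb A^1_k \times Z \times \Gm$ as above. It is finite flat over $\mathbb A^1_k$ and carries the cocharacter $m$ and a unit $c$. Let $u$ be the coordinate of $\mathbb A^1_k$, let $B$ be the semilocal ring of $\mathbb A^1_k \times \mathbb P^1_k$ at the four points of $\{0,1\} \times \{0,\infty\}$, and set
\[
F(u,s) := N_{C/\mathbb A^1_k}\Big(m\Big(\frac{s-c}{s-1}\Big)\Big) \in D(B).
\]
Norms commute with base change. So, for $i \in \{0,1\}$, if $[C_i] = \sum n_w [w]$, then $F(i,s) = \prod f_{k(w),m,c_w}^{n_w}$. Our task is thus to show that $\kappa(F(0,s)) = \kappa(F(1,s))$.

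The cocharacter $m$ is liftable over $k(C)$, so \S\ref{pp:lift} \ref{L-a} for the extension $k(C)(s)/k(u,s)$ and \S\ref{pp:lift} \ref{L-b} give a $\Gamma \in H(B)$ with $\nu(\Gamma) = F$. Consider
\[
\delta(u) := \Gamma(u,0)\,\Gamma(u,\infty)^{-1},
\]
a rational curve in $H$ that is defined at $u = 0$ and $u = 1$. Since $F(u,\infty) = 1$, the element $\delta(i)$ represents $\kappa(F(i,s))$. Moreover, $\nu(\delta(u)) = N_{C/\mathbb A^1_k}(m(c))$ lies in $D(k[u]) = D(k)$. Therefore, $\delta(u)\delta(0)^{-1}$ is a rational curve in $G$, and $\delta(1)\delta(0)^{-1} \in RG(k)$.
\end{proof}

\begin{thm}\label{thm:derived}
If $\cd(k) \le 2$, then $\nu \colon RH(k)/RG(k) \isomto D(k)$. Consequently, $G(k)/R \isomto H(k)/R$.
\end{thm}

\begin{proof}
The first assertion says that $G(k) \cap RH(k) = RG(k)$ and $\nu(RH(k)) = D(k)$, so it implies the second.

Let $Y$ be the variety of Borel subgroups of $H$. Let $e$ be the cocharacter of $D_E$ given by the diagonal factor of $E \otimes_k E$. For a field $K$ that is finite over $E$ and an $x \in K^\times$, it satisfies $N_{K/k}(e(x)) = N_{K/E}(x)$ in $D(k) = E^\times$. By \S\ref{pp:lift} \ref{L-c}, Lemma \ref{lem:rel} applies to $Z = Y_E$ and $e$.

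We claim that $\rho_{Y_E,e}$ is surjective. By Lemma \ref{lem:gen}, it suffices to reach each symbol $\langle K,m,c\rangle$. By the surjectivity in Theorem \ref{thm:cycles}, we have $c = \prod N_{K_i/K}(c_i)$ for finite extensions $K_i/K$ with $Y(K_i) \neq \emptyset$. The norm identifies $H_0^S(\mathbb G_{m,K})/\Z[1]$ with $K^\times$, so Lemma \ref{lem:rel} for $Z = \mathrm{Spec}(K)$ gives
\[
\langle K,m,c\rangle = \textstyle\prod_i \langle K_i,m,c_i\rangle.
\]
We may thus assume that $Y(K) \neq \emptyset$. Write $E \otimes_k K = \prod L_j$ as a product of fields. The traces $\mathrm{Tr}_{L_j/K}(e)$ form a basis of the cocharacters of $D_K$, so $m = \sum n_j \mathrm{Tr}_{L_j/K}(e)$ for some integers $n_j$, and $f_{K,m,c} = \prod f_{L_j,e,c}^{n_j}$. Each $\mathrm{Spec}(L_j)$ maps to $Y_E$ over $E$, so each $\langle L_j,e,c\rangle$ is in the image of $\rho_{Y_E,e}$. This proves the claim.

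Since the motive of $\Gm$ is $\Z \oplus \Z(1)[1]$, the source of $\rho_{Y_E,e}$ is the motivic homology group $H_{-1,-1}(Y_E,\Z)$, see \cite[Lecture 14]{MVW06}. For smooth projective varieties, this group is $A_0(-,K_1)$, compatibly with pushforwards \cite[Section 1]{SJ06}. The composition $\nu \circ \rho_{Y_E,e}$ is the pushforward along $Y_E \to \mathrm{Spec}(E)$, so it is the norm $A_0(Y_E,K_1) \to E^\times$. By Theorem \ref{thm:cycles} over the factors of $E$, this norm is bijective. Since $\rho_{Y_E,e}$ is surjective, $\nu \colon \mathscr A \to D(k)$ is bijective.
\end{proof}

\section{The product formula for $G(k)/R$}\label{sec:product}

To pass from Theorem \ref{thm:derived} to arbitrary reductive groups, we use a quasi-trivial group whose center is also a quasi-trivial torus.

\begin{thm}\label{thm:product}
Suppose that $\cd(k) \le 2$ and let $1 \to S \to H \to G \to 1$ be a flasque resolution of a reductive $k$-group $G$. Then
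\[
G^{\scn}(k)/R \isomto G^{\ad}(k)/R \quad\text{and}\quad G(k)/R \isomto G^{\ad}(k)/R \times H^1(k,S).
\]
\end{thm}

\begin{proof}
The center $Z$ of $G^{\scn}$ is also the center of the quasi-split inner form of $G^{\scn}$. Let $T_0$ be a maximal torus of a Borel subgroup of that form. The Galois group permutes the fundamental weights and the simple roots, so both $T_0$ and $T_0/Z$ are quasi-trivial. The group $H_0 := (G^{\scn} \times T_0)/Z$ fits into exact sequences
\begin{equation}\label{eqn:two}
1 \to G^{\scn} \to H_0 \to T_0/Z \to 1 \quad\text{and}\quad 1 \to T_0 \to H_0 \to G^{\ad} \to 1.
\end{equation}
By the first one and Theorem \ref{thm:derived}, we have $G^{\scn}(k)/R \isomto H_0(k)/R$. By the second one, we have $H_0(k)/R \isomto G^{\ad}(k)/R$, because $T_0$ is rational and has no nontrivial torsors over semilocal rings. This gives the first isomorphism.

The connecting homomorphism $G(k) \to H^1(k,S)$ factors through $G(k)/R$, and the kernel of the induced map is the image of $H(k)/R$, see \cite[th\'eor\`eme 8.1]{CT08}. Since $H^{\der} = G^{\scn}$, Theorem \ref{thm:derived} gives an exact sequence
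\[
G^{\scn}(k)/R \longrightarrow G(k)/R \longrightarrow H^1(k,S).
\]
The composition $G^{\scn}(k)/R \to G(k)/R \to G^{\ad}(k)/R$ is bijective. So the second isomorphism follows once we know that $G(k) \to H^1(k,S)$ is surjective, that is, that $H^1(k,S) \to H^1(k,H)$ is trivial.

This is known (see \S\ref{pp:prior}), and we recall why. Since $H/G^{\scn}$ is a quasi-trivial torus, a class in the image of $H^1(k,S)$ comes from some $\xi \in H^1(k,G^{\scn})$. Since $S$ is central, $\xi$ is trivial in $H^1(k,G^{\ad})$. By the second sequence in \eqref{eqn:two}, it is then trivial in $H^1(k,H_0)$. By the first sequence, it comes from $(T_0/Z)(k)$. By Theorem \ref{thm:derived}, $H_0(k)$ surjects onto this group, so $\xi$ is trivial.
\end{proof}

\begin{cor}\label{cor:classical}
If $\cd(k) \le 2$, then $G(k)/R \cong 1$ for every simply connected, absolutely almost simple, classical $k$-group $G$.
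\end{cor}

\begin{proof}
By the classification of classical groups \cite[Section 26]{KMRT98}, we have $G = M^{\scn}$, where $M$ is one of $\mathrm{GL}_1(A)$, $\mathrm U(A,\sigma)$, $\mathrm{SO}(A,\sigma)$, $\mathrm{Sp}(A,\sigma)$ for an algebra $A$ and an involution $\sigma$ of the appropriate kind. The first of these is open in an affine space and the others are rational by the Cayley transform. Thus, $M(k)/R \cong 1$, and $G(k)/R$ is a direct factor of this group by Theorem \ref{thm:product}.
\end{proof}

\begin{rem}
For a simply connected group of Tits index $E_{7,1}^{66}$, a Levi subgroup of a minimal parabolic is quasi-trivial, with derived group of type $D_6$. So Theorem \ref{thm:derived} and Corollary \ref{cor:classical} give another proof of the key case of \cite{Ces26} when $\cd(k) \le 2$.
\end{rem}

\section{Cubes are $R$-trivial in type $D_4$}\label{sec:D4}

A trialitarian group has no rational form $\mathrm{SO}(A,\sigma)$ over $k$ in its isogeny class, so the proof of Corollary \ref{cor:classical} does not apply. We use the Cayley transform on a maximal torus instead, where norms are available.

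\begin{prop}\label{prop:D4}
Suppose that $\cd(k) \le 2$ and let $G$ be a simply connected $k$-group of type $D_4$. Then $g^3 \in RG(k)$ for every $g \in G(k)$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:classical}, we may assume that $G$ is trialitarian. The assertion depends only on the class of $g$ in $G(k)/R$, so, by \S\ref{pp:conv}, we may assume that $g$ lies in a maximal $k$-torus $T$. Let $\ov g \in T^{\ad}(k)$ be its image in the corresponding maximal torus of $G^{\ad}$.

Over the cubic extension $L/k$ defined by an extremal node of the Dynkin diagram, $G_L \simeq \Spin(A,\sigma)$ for an algebra with orthogonal involution of degree $8$. The isogeny $T_L \to T^{\ad}_L$ therefore factors through a maximal torus $T'$ of $\mathrm{SO}(A,\sigma)$. The Cayley transform restricts to a birational map $\mathrm{Lie}(T') \dashrightarrow T'$, so $T'(L)/R \cong 1$. Hence $\ov g$ is $R$-trivial in $T^{\ad}(L)$, that is, as a $k$-point of $\Res_{L/k}(T^{\ad}_L)$. The norm morphism $\Res_{L/k}(T^{\ad}_L) \to T^{\ad}$ sends this point to $\ov g^{\,3}$. Thus, $\ov g^{\,3} \in RG^{\ad}(k)$, and $g^3 \in RG(k)$ by Theorem \ref{thm:product}.
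\end{proof}

\section{Two general root subgroups of an $E_7$ are conjugate inside a $D_4$}\label{sec:E7}

In this section, $G$ is a simply connected $k$-group of type $E_7$, with simple roots numbered as in Bourbaki. A \emph{root $A_1$} of a simply connected, simply laced group is a subgroup that over $\ov k$ is the $\SL_2$ generated by two opposite root groups. We find a root $A_1$ of $G$ over $k$ and use it to reduce to Proposition \ref{prop:D4}.

\begin{lemma}\label{lem:A1}
If $\cd(k) \le 2$, then $G$ contains a root $A_1$ defined over $k$.
\end{lemma}

\begin{proof}
We use the following theorem of Gille \cite{Gil01} (see also \cite{Gil19}): over a field of cohomological dimension $\le 2$, a group of type $E_7$ is isotropic if its Tits algebra has index $\le 4$, and is split if that algebra splits. In the tables of \cite{Tit66}, the only isotropic indices in which $\alpha_1$ is not circled are $E_{7,1}^{78}$ and $E_{7,1}^{48}$. The first has a split Tits algebra, so it does not occur over such a field, and the second is excluded by \cite[Proposition 5.8]{Ces26}. Thus, if the index is $\le 4$, then the variety $X$ of maximal parabolics of type $\alpha_1$ has a rational point.

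The Tits algebra of $G$ has period $\le 2$ and degree $56$, so its index divides $8$. By Rowen's theorem \cite{Row78}, a division algebra of degree $8$ and period $2$ has a triquadratic maximal subfield. So in all cases there is a quadratic \'etale $k$-algebra $k'$ with $X(k') \neq \emptyset$. Then $\Res_{k'/k}(X_{k'})$ is rational, so its $k$-points are dense, and some $P \in X(k')$ is opposite to its conjugate $\ov P$. Geometrically, the centers of the unipotent radicals of $P$ and $\ov P$ are the root groups of the highest root and of its negative. They generate a root $A_1$, which is stable under conjugation and so descends to $k$.
\end{proof}

\begin{pp}[Normalizers]\label{pp:norm}
Let $A$ be a root $A_1$ of a simply connected group $J$ of type $D_4$ or $E_7$, and let $z$ be the nontrivial central element of $A$. The centralizer $Z_J(z)$ is connected because $J$ is simply connected, and its roots are those that pair evenly with the coroot of $A$. It follows that $A$ is a normal factor of $Z_J(z)$ and that
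\[
N_J(A) = Z_J(z) \cong (A \times A^\perp)/\mu_2,
\]
where $A^\perp$ is simply connected, of type $A_1^3$ if $J$ is a $D_4$ and of type $D_6$ if $J$ is an $E_7$. In type $D_4$, the kernel $\mu_2$ is the diagonal one in the four copies of $\SL_2$, because the half-sum of four orthogonal coroots is a coroot. In particular, it maps isomorphically onto the center of $A$.
\end{pp}

\begin{lemma}\label{lem:generic}
Let $A \subset G$ be a root $A_1$ defined over $k$. There is a dense open $U \subset G$ such that, for every $g \in U(k)$, some simply connected $k$-subgroup $J \subset G$ of type $D_4$ contains both $A$ and $gAg^{-1}$ as root $A_1$'s.
\end{lemma}

\begin{proof}
Let $\theta$ be conjugation by the central element $z \in A$, so that $G^\theta = N_G(A)$ has type $A_1 \times D_6$. We use the structure theory of symmetric spaces \cite{Ric82}. For $g$ in a dense open $U \subset G$, which we may shrink to be defined over $k$, the element $t := g\,\theta(g)^{-1}$ lies in a maximal $\theta$-split torus $S \subset G_{\ov k}$ and satisfies $Z_G(t)^0_{\ov k} = Z_{G_{\ov k}}(S)$. Moreover, $\theta$ acts trivially on the derived group of this centralizer. Our involution has type E\,VI, so, by its Satake diagram \cite[Chapter X, Table VI]{Hel78}, the torus $S$ has rank $4$ and its centralizer is a Levi subgroup with simple roots $\alpha_2, \alpha_5, \alpha_7$.

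For $g \in U(k)$, we define the $k$-subgroups
\[
C := (Z_G(t)^0)^{\der} \quad\text{and}\quad J := Z_G(C)^0,
\]
and we check the required properties over $\ov k$. The group $J$ has maximal torus $S$, and its roots are the roots of $G$ orthogonal to $\alpha_2, \alpha_5, \alpha_7$. In the standard coordinates of the $D_6$ spanned by $\alpha_2, \dots, \alpha_7$, these three roots are $e_5 - e_6$, $e_3 - e_4$, $e_1 - e_2$. With $\widetilde\alpha$ the highest root of $E_7$, the roots orthogonal to them are
\[
\pm\widetilde\alpha, \quad \pm(e_1+e_2), \quad \pm(e_3+e_4), \quad \pm(e_5+e_6), \quad \tfrac12\big(\pm\widetilde\alpha \pm (e_1+e_2) \pm (e_3+e_4) \pm (e_5+e_6)\big).
\]
They form a system of type $D_4$ that is cut out by a linear subspace. So $J$ is the derived group of a Levi subgroup of $G$, and hence is simply connected of type $D_4$.

Each of the three simple factors of $C$ lies in $G^\theta = A \cdot A^\perp$ and has Dynkin index $1$ in $G$. This index is the sum of the indices of the projections to $A$ and to $A^\perp$, so each factor either equals $A$ or lies in $A^\perp$. If a factor were equal to $A$, then $S$ would centralize $z$, which is impossible because $\theta$ inverts $S$. Thus, $C \subset A^\perp$, and so $A \subset J$.

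The involution attached to $gAg^{-1}$ is $\mathrm{Int}(t) \circ \theta$. It also inverts $S$ and fixes $C$ pointwise, so the same argument gives $gAg^{-1} \subset J$. Finally, $A$ and $gAg^{-1}$ have Dynkin index $1$ in $G$, hence also in $J$. By \cite{Dyn52}, they are root $A_1$'s of $J$.
\end{proof}

\begin{lemma}\label{lem:conj}
Suppose that $\cd(k) \le 2$. Let $A$ and $A'$ be root $A_1$'s, defined over $k$, of a simply connected $k$-group $J$ of type $D_4$. If $A \simeq A'$ as $k$-groups, then they are conjugate under $J(k)$.
\end{lemma}

\begin{proof}
All roots of $J$ are conjugate, so the transporter $\{j \in J : jAj^{-1} = A'\}$ is a torsor $\mathscr E$ under $N_J(A) \cong (A \times A^\perp)/\mu_2$. The twist of $A$ by $\mathscr E$ is $A'$. Let $\beta \in H^2(k,\mu_2)$ be the obstruction to lifting $\mathscr E$ to $A \times A^\perp$, and write $A \simeq \SL_1(Q)$ and $A' \simeq \SL_1(Q')$ for quaternion algebras $Q$ and $Q'$. By \S\ref{pp:norm}, our $\mu_2$ maps isomorphically onto the center of $A$, so $[Q'] = [Q] + \beta$ in $\Br(k)$. Since $A \simeq A'$, we get $\beta = 0$.

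Thus, $\mathscr E$ comes from $H^1(k, A \times A^\perp)$. The group $A \times A^\perp$ is a product of Weil restrictions of norm one groups of quaternion algebras. Reduced norms are surjective over the finite extensions of $k$, so this $H^1$ is trivial, and $\mathscr E(k) \neq \emptyset$.
\end{proof}

\begin{prop}\label{prop:E7}
If $\cd(k) \le 2$, then $g^3 \in RG(k)$ for every $g \in G(k)$.
\end{prop}

\begin{proof}
Choose $A$ as in Lemma \ref{lem:A1} and set $N := N_G(A)$. The group $N^{\scn}$ has type $A_1 \times D_6$, so $N^{\scn}(k)/R \cong 1$ by Corollary \ref{cor:classical}. Moreover, $(N^{\scn} \times \Gm)/\mu_2 \to N$ is a flasque resolution with kernel $\Gm$. So Theorem \ref{thm:product} gives $N(k)/R \cong 1$.

By \S\ref{pp:conv}, we may assume that $g$ lies in the open $U$ of Lemma \ref{lem:generic}. That lemma supplies a subgroup $J$, and Lemma \ref{lem:conj} gives a $j \in J(k)$ with $jAj^{-1} = gAg^{-1}$. Then $j^{-1}g \in N(k) \subset RG(k)$, so $g$ and $j$ have the same class in $G(k)/R$. By Proposition \ref{prop:D4}, we have $j^3 \in RJ(k) \subset RG(k)$.
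\end{proof}

\section{The group $G(k)/R$ in every characteristic}\label{sec:final}

We now collect the results and extend them to positive characteristic. For the extension, we combine a lifting theorem of Izquierdo and Lucchini Arteche with \v{C}esnavi\v{c}ius's specialization theorem.

\begin{thm}\label{thm:final}
Let $k$ be a field of dimension $\le 2$, of any characteristic.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{f-a} For a flasque resolution $1 \to S \to H \to G \to 1$ of a reductive $k$-group $G$, we have
\[
G^{\scn}(k)/R \isomto G^{\ad}(k)/R \quad\text{and}\quad G(k)/R \isomto G^{\ad}(k)/R \times H^1(k,S).
\]
\end{enumerate}
Suppose now that $G$ is simply connected and absolutely almost simple.
\begin{enumerate}[label={\upshape(\alph*)},start=2]
\item\label{f-b} If $G$ is classical, then $G(k)/R \cong 1$.
\item\label{f-c} If $G$ is a trialitarian $D_4$ or an $E_7$, then $G(k)/R$ is killed by $3$.
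\item\label{f-d} If $\dim_3(k) \le 1$ and $G$ is not an anisotropic $E_8$, then $G(k)/R \cong 1$.
\end{enumerate}
\end{thm}

\begin{proof}
In characteristic $0$, parts \ref{f-a}--\ref{f-c} are Theorem \ref{thm:product}, Corollary \ref{cor:classical}, and Propositions \ref{prop:D4} and \ref{prop:E7}. Suppose that $\mathrm{char}(k) > 0$. The groups in question commute with filtered unions of fields, so, by \S\ref{pp:conv}, we may assume that $k$ is countable. Let $\mathcal O$ be a Cohen ring of $k$ and let $K$ be its fraction field. By \cite[Theorem 3.4]{ILA25}, there is a totally ramified algebraic extension $K_\dagger/K$ with $\cd(K_\dagger) \le 2$.

Since $\mathcal O$ is Henselian, $H$ lifts to a reductive $\mathcal O$-group $\mathcal H$ and $S$ lifts to a central torus $\mathcal S \subset \mathcal H$. Set $\mathcal G := \mathcal H/\mathcal S$. The fibers of these groups over $K_\dagger$ and over $k$ have the same based root data with the same Galois actions. In particular, $\mathcal H_{K_\dagger} \to \mathcal G_{K_\dagger}$ is a flasque resolution.

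Let $K' \subset K_\dagger$ be finite over $K$, with ring of integers $\mathcal O'$. By \cite[Theorem 2.4]{Ces26}, for every reductive $\mathcal O$-group $\mathcal M$ there is an isomorphism $\mathcal M(K')/R \isomto \mathcal M(k)/R$ that is compatible with the reduction map on $\mathcal M(\mathcal O')$. This compatibility makes it natural in $\mathcal M$ and in $K'$. Also, since $S$ is flasque,
\[
H^1(K',\mathcal S) \cong H^1(\mathcal O',\mathcal S) \cong H^1(k,S).
\]
In the limit over $K'$, these isomorphisms identify the groups and maps in \ref{f-a}--\ref{f-c} with those for $\mathcal G_{K_\dagger}$. This proves \ref{f-a}--\ref{f-c}.

In \ref{f-d}, the isotropic case is \cite[Theorem 7.1]{Ces26}, so we may assume that $G$ is anisotropic, and hence that $k$ is infinite. The assumption on $k$ gives $\Br(k')[3] = 0$ for every finite $k'/k$. Consequently, a group of type $G_2$, $F_4$, or $E_6$ has a trivial Tits class, so it is a twist of its quasi-split form by a torsor under the simply connected group. Such torsors are trivial by the known quasi-split cases of the Serre Conjecture II \cite[th\'eor\`eme 6.0.1]{Gil19}. So these types do not occur, and by \ref{f-b} we are left with the groups in \ref{f-c}.

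By \S\ref{pp:conv} and \ref{f-c}, it remains to see that $T(k)/R$ is killed by an integer prime to $3$ for every $k$-torus $T$. By \cite{CTS77}, this group is $H^1(\Gamma, X_*(S') \otimes k'^\times)$ for a torus $S'$ split by a finite Galois extension $k'/k$ with group $\Gamma$. Let $\Gamma_3 \subset \Gamma$ be a Sylow $3$-subgroup. Both $H^1(\Gamma_3,k'^\times)$ and $H^2(\Gamma_3,k'^\times)$ vanish, so $k'^\times$ is a cohomologically trivial $\Gamma_3$-module. The same then holds for its tensor product with the lattice $X_*(S')$, see \cite[Chapter IX, Section 5]{Ser79}. Thus, $T(k)/R$ is killed by $[\Gamma : \Gamma_3]$.
\end{proof}

\begin{cor}
Let $G$ be a reductive group over a field $k$ of dimension $\le 2$. Suppose either that all the simple factors of $G^{\scn}$ are classical, or that $\dim_3(k) \le 1$ and no factor is an anisotropic $E_8$. Then $G(k)/R \cong H^1(k,S)$ for the kernel $S$ of a flasque resolution of $G$. In particular, $G(k)/R$ is abelian.
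\end{cor}

\begin{proof}
The group $G^{\scn}$ is a product of Weil restrictions of absolutely almost simple groups over finite separable extensions of $k$. These extensions inherit the assumptions on $k$, and $R$-equivalence commutes with products and Weil restrictions. So Theorem \ref{thm:final} applies.
\end{proof}

\end{document}
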